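# Logarithmic Correction to the Layer Coverage in Irreversible Multilayer Adsorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multilayer random sequential adsorption without overhangs, simulations and random-walk arguments [1–3] indicate that the jamming coverage of layer $n$ approaches its limit as $n^{-1/2}$, in both 1D and 2D. We derive the convergence law rigorously, on the infinite lattice and for all particle sizes $k\ge2$. For $k$-mers in 1D the law $An^{-1/2}$ holds, with an error $O(n^{-3/4+\varepsilon})$. For $k\times k$ squares in 2D it fails: the excess coverage is $(A\ln n+O(1))\,n^{-1/2}$ with $A>0$. The logarithm arises because the merger of two towers can produce a tower aligned with a third. For cubes in $D$ dimensions the same mechanism gives a lower bound of order $(\ln n)^{D-1}n^{-1/2}$.

## 1. Layer coverage without overhangs

The particles are blocks $[x]=x+\{0,\dots,k-1\}^D$, with $k\ge2$ and positions $x\in\mathbb Z^D$. The substrate is initially empty, and attempts occur at every position at unit Poisson rate. An attempt succeeds when the deposit has the same height at all sites of $[x]$. This height then grows by one. Let $\theta_n$ be the probability that a given site is eventually covered in layer $n$, and let $\theta_\infty=\lim\theta_n$.

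The model is due to Nielaba, Privman and Wang [1], who fitted their Monte Carlo data to
$$\theta_n-\theta_\infty\approx A\,n^{-\phi},\tag{1}$$
with $\phi=0.58\pm0.08$ in 1D and $\phi=0.48\pm0.06$ in 2D. The random-walk arguments of Hilfer and Wang [2] and of Privman and Wang [3] suggested $\phi=1/2$ in both cases. The picture of towers whose height differences perform random walks comes from these works. We know of no proof of eq. (1), and of no earlier suggestion that it needs a logarithmic factor.

We prove that $\theta_\infty>0$ and that, for every $k\ge2$ and $\varepsilon>0$, as $n\to\infty$,
$$\theta_n-\theta_\infty=\frac{A_1}{\sqrt n}+O(n^{-3/4+\varepsilon})\qquad(D=1),\tag{2}$$
$$\theta_n-\theta_\infty=\frac{A_2\ln n+O(1)}{\sqrt n}\qquad(D=2),\tag{3}$$
$$\theta_n-\theta_\infty\ge c\,\frac{(\ln n)^{D-1}}{\sqrt n}\qquad(\text{all }D).\tag{4}$$
The amplitudes $A_1,A_2$ are positive and finite, and are given in eq. (22). Thus eq. (1) with $\phi=1/2$ is true in 1D and false in every higher dimension.

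Informally, the logarithm has the following origin. Two adjacent towers merge at a height $H$ whose distribution has tail $n^{-1/2}$. The merged tower may be aligned with a third one, whose height by then differs by about $\sqrt H$. These two merge at a height of order $HH'$, where $H'$ has the same tail. The product has tail $n^{-1/2}\ln n$.

Below, $c$ and $C$ are positive constants that may change from line to line. Distances are measured in the maximum norm. The exponent $\gamma$ is any fixed number in $(1,3/2)$.

We give each layer its own independent stream of attempts. This leaves the deposition rates unchanged and lets us build the deposit one layer at a time. The blocks of layer $n$ are called *towers* and are identified with their positions. Tower $x$ arrives at time $\tau_n(x)$. Let $S_n$ be the set of sites covered in layer $n$, and let $F_n=\{y:[y]\subset S_n\}$. For $y\in F_n$, let $\sigma_n(y)$ be the latest arrival time of the towers overlapping $y$. Initially $F_0=\mathbb Z^D$ and $\sigma_0=0$.

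In *step* $n$, which builds layer $n+1$, the position $y\in F_n$ is tried at time $\sigma_n(y)+\eta_n(y)$. The waiting times $\eta_n(y)$ are independent exponential variables of mean 1. A position is accepted unless an overlapping one has been accepted earlier in this step. Each tower is either *continued*, with $\tau_{n+1}=\tau_n+\eta_n$, or *blocked* by an accepted non-tower position. Note that
$$\sigma_n(y)\ge\sigma_n(x)=\tau_n(x)\quad\text{if $y$ overlaps the tower $x$.}\tag{5}$$

A *cluster* is a connected component of $F_n$ under overlap. Since $F_{n+1}\subset F_n$, clusters can only shrink and split. Distinct clusters evolve independently. A cluster *changes* when one of its towers is blocked. A finite set of sites has at most one tiling by blocks, because its lexicographically first site determines the first tile. Every change of a finite cluster therefore lowers the number of towers. A cluster with one tower is called *trivial*, and it never changes.

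Towers $x$ and $x+ke_i$, where $e_i$ is a unit vector, form a *twin pair*. The $k-1$ positions between them are their *straddlers*. For $D\le2$ we have a local form of the planar case of Keller's property of cube tilings [4]:

*Every non-tower position $y\in F_n$ overlaps both members of a twin pair.*

This is clear in 1D. In 2D it is also clear if all towers overlapping $y$ have first coordinate $y_1$. Otherwise the top or the bottom row of $[y]$, say the bottom one, is shared by two towers $x,x'$. If $x_2=x_2'$ they are twins. If $x_2<x_2'$, consider the site of $[y]$ just above $[x]$ and next to $[x']$. Its tower avoids both $x$ and $x'$, so it is $x+ke_2$.

Suppose that a 2D cluster has exactly one twin pair, say $(0,0)$ and $(k,0)$. Its non-tower positions $y$ then satisfy $0<y_1<k$ and $|y_2|<k$. If $y_2>0$, the sites of $[y]$ in row $k$ lie in towers with second coordinate $k$. Two such towers would be twins, so there is just one, at $(y_1,k)$. We call it a *cap*. The cluster thus consists of the pair and at most one cap on each side.

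For $D\le2$ we call a cluster *simple* if it is a bare pair, a capped pair, or a *triple* of three consecutive twins in a line. The remaining nontrivial clusters are *complex*. Each of them has at least two twin pairs.

A change of a bare pair or a triple leaves at most two towers. In a capped pair, either a straddler is accepted and the caps are continued, or a position overlapping three towers is accepted and at most two towers remain. Hence simple clusters have only simple or trivial descendants, and all ancestors of a complex cluster are complex.

## 2. Merging of towers in small clusters

We start with an isolated pair, with arrival times $u\ge v$ and difference $d=u-v$. The towers *meet* in a step if the earlier one has not been continued when the later one arrives. This has probability $e^{-d}$. The two towers and their straddlers then compete on equal terms, for an exponential time of rate $k+1$. With probability $q=(k-1)/(k+1)$ a straddler wins and the pair merges. The merged position is uniform among the straddlers and independent of the times.

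Let $T$ be the number of steps up to and including the merger, let $\tau^*$ be the arrival time of the merged tower, and put $\beta=2/(k-1)$. Take $\xi$ real, $a+b=\mathrm i\xi$, $\operatorname{Re}a\le0$ and $\zeta=(1-a)(1-b)$, with $|\zeta|<1$. Then
$$E\big[\zeta^Te^{\mathrm i\xi\tau^*}\big]=B\,e^{au+bv},\qquad B=\frac{\zeta}{1+\beta(b-a)/2}.\tag{6}$$
To check this, apply one step to the right side and multiply by $\zeta$. The outcomes without and with a meeting contribute, respectively,
$$Be^{au+bv}-Be^{-d+\mathrm i\xi u}\qquad\text{and}\qquad e^{-d+\mathrm i\xi u}\,\zeta\,\frac{k-1+2B/(1-a)}{k+1-\mathrm i\xi}.$$
For the stated $B$ their sum is $Be^{au+bv}$. This function is bounded, so iteration proves eq. (6).

For $\xi=0$ we obtain $E\zeta^{T-1}=e^{-d\sqrt{1-\zeta}}/(1+\beta\sqrt{1-\zeta})$. Thus $T-1$ is distributed as the number of unit-rate Poisson points in an independent interval of length $\Theta$, where $Ee^{-\lambda\Theta}=e^{-d\sqrt\lambda}/(1+\beta\sqrt\lambda)$. This $\Theta$ is a Brownian first-passage time to the level $d+\beta\eta$, with $\eta$ exponential. If $\Gamma_j$ is an independent sum of $j\ge1$ exponentials, then
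$$P(T>j)=E\operatorname{erf}\frac{d+\beta\eta}{2\sqrt{\Gamma_j}}=\frac{d+\beta}{\sqrt{\pi j}}+O\big((1+d)^\gamma j^{-\gamma/2}\big).\tag{7}$$
The exact expression also gives $P(T>j)\le C(1+d)/\sqrt j$. The number $T_0$ of steps up to and including the first meeting obeys the same exact formula with $\beta=0$. Hence
$$P(T_0>j)\ge c\min(1,d/\sqrt j).\tag{8}$$

*A twin pair in the full system never outlives an isolated pair driven by the same waiting times.* Indeed, when the isolated pair merges, the earliest of its $k+1$ attempts is at a straddler. In the full system this attempt is either accepted or prevented by an earlier overlapping block. In both cases one of the twins is blocked.

Next we take two distinct twin pairs, which may share a tower. Their isolated lifetimes satisfy
$$E\min(T_1,T_2)^{\gamma/2}\le C(1+d_1+d_2)^\gamma.\tag{9}$$
Until a merger, the signed time differences $\Delta_1,\Delta_2$ follow random walks. The increments have density $e^{-|t|}/2$ and mutual correlation $0$ or $\pm1/2$. Put $M=\lceil M_0+\Delta_1^2+\Delta_2^2\rceil$ with a large constant $M_0$, and let $H_l$ be the first step at which walk $l$ changes sign. Its overshoot is exponential, so eq. (7) gives $P(T_l>H_l+M)\le CM^{-1/2}$.

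For an integer $L\ge2$, the probability that both $H_l$ exceed $(L-1)M$ can only increase if we start from $|\Delta_l|=\sqrt M$. By Donsker's theorem, its upper limit as $M\to\infty$ is at most the probability that a planar Brownian motion stays in a wedge for time $L-1$. The opening angle is at most $2\pi/3$; see [6] for this mapping. The exit time from a wedge of angle $\alpha$ has finite moments of all orders below $\pi/(2\alpha)$ [5]. So for any $p<3/4$, both pairs survive $LM$ steps with probability at most $CL^{-p}+o(1)$ as $M_0\to\infty$.

The value $M'$ of $M$ after these steps satisfies $(EM'^r)^{1/r}\le C_rLM$ for all $r\ge1$. Take $p>\gamma/2$ and $r$ large. Hölder's inequality gives
$$E[M'^{\gamma/2};\ \text{both survive}]\le\tfrac12M^{\gamma/2},$$
provided that first $L$ and then $M_0$ are chosen large. Repeat with $M'$ in place of $M$, and so on. Since $t^{\gamma/2}$ is subadditive, the left side of eq. (9) is at most $2(LM)^{\gamma/2}$, as required.

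We now compute the losses of simple clusters. We use *restricted dynamics*, in which positions overlapping three towers are forbidden. This affects only capped pairs. Let $K_j$ be the mean number of towers after $j$ steps minus the mean final number. Let $\rho$ be 1 plus the spread of the initial arrival times. For bare pairs and triples,
$$K_j=\frac{\Phi}{\sqrt{\pi j}}+O(\rho^\gamma j^{-\gamma/2}),\qquad j\ge1.\tag{10}$$
For a pair this is eq. (7), with $\Phi=d+\beta$. For a triple, let $Y_1,Y_2$ be the arrival times of the outer towers minus that of the middle one, and write $Y^+=\max(Y,0)$. We claim that
$$\Phi=\kappa\,(Y_1^++Y_2^+)+O(\ln2\rho),\qquad\kappa=\frac1{k-1}\sum_{h=1}^{k-1}\frac1{h+1}.\tag{11}$$

Let the triple first change in its $T$th step, so that $ET^{\gamma/2}\le C\rho^\gamma$ by eq. (9). Extend $Y_l$ to a free random walk $Y_l(i)$. The martingale inequality $E\sup|X|^\gamma\le CE\langle X\rangle^{\gamma/2}$, valid for $\gamma\le2$ [7], gives $E\max_{i\le T}|Y_l(i)|^\gamma\le C\rho^\gamma$. Let $\ell$ be the largest waiting time of the cluster in these $T$ steps. Then $E\ell^2\le C(\ln2\rho)^2$, because $\sup_{i\ge1}(\eta_i-2\ln i)$ has an exponential tail.

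Put $V=d'+\beta$ if the change leaves a twin pair with difference $d'$, and $V=0$ otherwise. Then $R=1+\sqrt T+V$ satisfies $ER^\gamma\le C\rho^\gamma$. Apply eq. (7) when $R\le\sqrt j/2$. Otherwise both the loss and $V/\sqrt j$ are $O(R^\gamma j^{-\gamma/2})$. This proves eq. (10) with $\Phi=EV$.

To evaluate $EV$, suppose that the first accepted straddler lies on side 1. Its distance $h$ from the middle tower is uniform on $\{1,\dots,k-1\}$, and $|Y_1(T-1)|\le\ell$. There are two cases.

- If outer tower 2 has already been continued, then $V=0$ and $Y_2^+(T-1)\le\ell$.
- Otherwise $h+1$ positions on side 2 compete on equal terms. Exactly one of them gives a twin pair, and then $d'=Y_2^+(T-1)+O(\ell)$.

Together with the symmetric situation, this gives $EV=\kappa E[Y_1^+(T)+Y_2^+(T)]+O(1+E\ell)$. In one step $Y_l^+$ has mean increment $\frac12e^{-|Y_l|}$. Since $qe^{-|Y_l|}$ is at most the conditional probability of a change, these increments have total mean at most $1/(2q)$. Optional stopping, justified by the maximal bound above, yields eq. (11).

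The logarithm appears for a capped pair. Put $g=1$ for one cap, $g=\kappa$ for two caps directly opposite each other, and $g=2$ for two caps otherwise. With $d$ the time difference of the twins,
$$K_j=\frac{\sqrt3\,g\,(d+\beta)}{2\pi^{3/2}(k-1)}\,\frac{\ln j}{\sqrt j}+O\!\left(\frac{\rho^\gamma}{\sqrt j}\right),\qquad j\ge1.\tag{12}$$
By eq. (10), this also holds for bare pairs and triples if we give them $g=0$.

In the restricted dynamics the pair evolves in isolation, and the caps grow independently of it. Let $Y$ be the arrival time of a cap in the layer of the merger, minus $\tau^*$. Each step of the cap contributes a factor $(1+\mathrm i\xi)^{-1}$ to $\varphi(\xi)=Ee^{-\mathrm i\xi Y}$. We therefore use eq. (6) with $\zeta=(1+\mathrm i\xi)^{-1}$. This gives $ab=-\xi^2/(1+\mathrm i\xi)$, and so $b-a=\sqrt3|\xi|+O(\xi^2)$. Expanding for small $\rho|\xi|$, and using $|\varphi|\le1$ otherwise, we find
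$$1-\operatorname{Re}\varphi(\xi)=\tfrac{\sqrt3}2(d+\beta)|\xi|+O(\rho^\gamma|\xi|^\gamma),\qquad|1-\varphi(\xi)|\le C\rho|\xi|.\tag{13}$$

Now let $R=1+\sqrt T+\sum_{\rm caps}|Y|$. Eq. (7), eq. (13) and the usual tail bound in terms of a characteristic function give $P(R>r)\le C\rho/r$. Hence $E[R^p;R\le r]\le C\rho r^{p-1}$ for each $p>1$, and $E\ln2R\le C\rho$. For $r\ge1$ we may thus replace sharp cutoffs by smooth ones, at a cost $O(\rho)$:
$$\begin{aligned}
E[|Y|;R\le r]&=rE(1-e^{-|Y|/r})+O(\rho)\\
&=\frac1\pi\int\frac{1-\operatorname{Re}\varphi(\xi)}{\xi^2+r^{-2}}\,d\xi+O(\rho)=\frac{\sqrt3}\pi(d+\beta)\ln r+O(\rho^\gamma),\\
E[Y;R\le r]&=rE\sin(Y/r)+O(\rho)=O(\rho).
\end{aligned}$$
Take $r=\sqrt j/2$; eq. (12) is trivial for $j<4$. Applying eq. (10) after the merger gives
$$K_j=(\pi j)^{-1/2}E[\Phi;R\le r]+O(\rho/\sqrt j).$$
Here $\Phi$ refers to the nontrivial cluster left by the merger, and is zero if there is none.

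The merged tower is the twin of a given cap with probability $1/(k-1)$, independently of the times. A single alignment gives $\Phi=|Y|+\beta$. Opposite caps are aligned simultaneously and give a triple. In eq. (11) each $Y_l^+$ then contributes half of the truncated mean of $|Y|$. This proves eq. (12).

Finally, the restriction is rarely felt at late steps. In the true dynamics of a capped pair,
$$P(\text{a forbidden position is accepted after $j$ or more steps})\le C/\sqrt j.\tag{14}$$
The two dynamics agree until such an acceptance. It requires that a meeting of the pair overlap in time with the waiting period of a cap. In the restricted dynamics the caps are independent of the pair, and after $j$ or more steps their arrival times have densities at most $C/\sqrt j$. The mean number of meetings is $1/q$, and meetings and waiting periods have bounded mean durations. Eq. (14) follows.

## 3. Successive mergers in $D$ dimensions

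In this section $D$ is arbitrary, and we prove eq. (4). With positive probability the positions in $\{-k-1,0,k,2k+1\}^D$ have $\eta_0<1$, while all other positions overlapping them have $\eta_0>1$. The cube $\{0,\dots,2k-1\}^D$ is then tiled in layer 1 and surrounded by a shell of permanently empty sites. It never loses its last tower, so $\theta_\infty>0$.

Put $p_i=e_1+\dots+e_i$, with $p_0=0$, and $p_i'=p_i+ke_{i+1}$. The blocks at $p_0,p_0',\dots,p_{D-1}'$ are disjoint. They form a maximal packing of the cube, because a position whose last nonzero coordinate is number $i+1$ overlaps $p_i'$. With positive probability they have $\eta_1<1$, while all other positions in the cube have $\eta_1>2$. They then constitute layer 2 of the cube. We condition on these events.

*Stage* $i$ is the configuration $p_i,p_i',\dots,p_{D-1}'$. Consider a position in this cluster whose last nonzero coordinate is number $l+1>i$. The upper face of its block in that direction must lie in $[p_l']$. It follows that the non-tower positions are $p_l+he_{l+1}$, with $l\ge i$ and $0<h<k$. They all overlap one another and both of the twins $p_i,p_i'$. Those with $l>i$ also overlap $p_{i+1}'$. In particular, nothing changes before the twins first meet.

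Let stage $i$ start in layer $s_i$, with $s_0=2$. Let its first meeting begin at time $u$ in step $s_{i+1}-1$. Call the stage *successful* if both of the following hold.

- The first of the pair's $k+1$ attempts is made at $p_{i+1}$, before time $u+1$.
- If $i<D-1$, the tower $p_{i+1}'$ has $|\tau-u|\ge c_1\sqrt{s_{i+1}}+2$ and $\eta\le1$ in this step.

The tower $p_{i+1}'$ is then either continued before time $u$ or arrives after time $u+1$. Hence $p_{i+1}$ is accepted. For $i<D-1$, stage $i+1$ starts in layer $s_{i+1}$ with $d\ge c_1\sqrt{s_{i+1}}$.

The arrival time of $p_{i+1}'$ contains a sum of $s_{i+1}-3$ waiting times, which are independent of the twins of stages $0,\dots,i$. Its conditional density is therefore at most $C/\sqrt{s_{i+1}-3}$. If $c_1$ is small and $s_{i+1}$ exceeds a fixed constant, the conditional probability of success is at least $c$.

Let $G_i$ be the event that the first $i$ stages succeed. For large $j$, eq. (8) gives $P(G_1,s_1>j)\ge c/\sqrt j$ and
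$$P(G_{i+1},s_{i+1}>j)\ge\frac c{\sqrt j}\,E\big[\min(\sqrt{s_i},\sqrt j);G_i\big]=\frac c{\sqrt j}\int_0^jP(G_i,s_i>t)\,\frac{dt}{2\sqrt t}.$$
By induction, $P(G_D,s_D>n)\ge c(\ln n)^{D-1}/\sqrt n$. On this event some site of the cube is covered in layer $n$ but not in all layers. The unconditional probability of that is at most $(2k)^D(\theta_n-\theta_\infty)$. This proves eq. (4).

## 4. Break-up of large clusters

From now on $D\le2$. Let $\mathcal C_n$ be the cluster of position 0 in layer $n$, empty if $0\notin F_n$. In this section we show that
$$P(|\mathcal C_n|>1)\le n^{-1/2+o(1)},\qquad P(\mathcal C_n\text{ is complex})\le n^{-3/4+o(1)}.\tag{15}$$
Call an event *negligible* if its probability decays faster than any power of $n$. We also show that, outside a negligible event,
$$|\tau_n(x)-n|\le(\ln n)^C\sqrt n\quad\text{for all towers }x\in\mathcal C_n.\tag{16}$$
We do not assume that the initial clusters are finite.

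First we show that changes cannot recur often at the same place. Call $x$ *disturbed* in a step if a tower within distance $2k$ of $x$ is blocked. Let $W(x)$ count these steps. If $x_1,\dots,x_m$ are more than $20k$ apart, then for all $J\ge1$
$$P\Big(\sum_iW(x_i)\ge mJ/2\Big)\le(Ce^{-cJ})^m.\tag{17}$$

Condition on the first $n$ layers and run step $n$ in time. A position of $F_n$ is *free* as long as it overlaps no accepted position. A *threat* at $x$ is the first time $t$ at which a free non-tower position $y$, with $\sigma_n(y)\le t$, overlaps a free tower within distance $2k$ of $x$. Every disturbance is preceded by a threat. We claim that after a threat, with conditional probability at least $c$, some site within distance $10k$ of $x$ is *lost*, that is, belongs to $S_n\setminus S_{n+1}$.

Choose, by a fixed rule, a maximal set $\mathcal P$ of non-overlapping positions that are free at time $t$, containing all free towers. Then $y\notin\mathcal P$. Let $\mathcal P'$ consist of $y$ and the members of $\mathcal P$ that do not overlap $y$.

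A non-tower member of $\mathcal P$ overlaps only blocked towers, and these have already arrived. Its $\sigma_n$ is therefore at most $t$, as is that of $y$. Together with eq. (5), this shows that every member $w$ of $\mathcal P$ or $\mathcal P'$ satisfies
$$\max(t,\sigma_n(w))\le\max(t,\sigma_n(w'))\quad\text{for all $w'\in F_n$ overlapping $w$.}$$
The residual waiting times, counted from these instants, are independent exponentials. With probability at least $c$, those within distance $10k$ of $x$ are below 1 on $\mathcal P$ and above 1 elsewhere. All members of $\mathcal P$ within distance $9k$ of $x$ are then accepted. The same holds with $\mathcal P'$ in place of $\mathcal P$.

Let $U$ be the union of the blocks of $\mathcal P$ that overlap $y$. Consider the sites of $S_n$ within distance $k$ of $U\cup[y]$.

- Suppose that one of them is covered neither by $\mathcal P$ nor by a block accepted before $t$. It is then lost when $\mathcal P$ is accepted, because $\mathcal P$ is maximal.
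- Otherwise $[y]\subset U$. When $\mathcal P'$ is accepted, $U\setminus[y]$ can be covered only by blocks contained in it. This set has no tiling, since $U$ has only one and $y\notin\mathcal P$. Again a site is lost.

This proves the claim. The favourable event involves only attempts made after $t$ within distance $10k$ of $x$.

The $m$ neighbourhoods in eq. (17) are disjoint. Attach to each an independent sequence of coins with success probability $c$. At its $l$th threat, draw the residual waiting times in that neighbourhood from their correct conditional law, coupled to the $l$th coin so that success implies the favourable event. A site can be lost only once. Thus $W(x_i)$ is less than the number of tosses needed for $(20k+1)^D+1$ successes. These numbers are independent and have an exponential moment, and eq. (17) follows.

Next take layers $1\le n_0<\dots<n_J$. Call a twin pair of layer $n_j$ *tame* if $(1+d)^2\le c_0(n_{j+1}-n_j)$. By eq. (7), we can choose $c_0$ so that a tame pair survives in isolation to layer $n_{j+1}$ with probability at most $1/16$. Put $C_1=(40k+1)^D$. Let $\mathcal T$ be the event that, for all $j<J$, the twin pairs of $\mathcal C_{n_j}$ within distance $3kC_1m$ of the origin are tame. There is a constant $J_0$ such that
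$$P\big(|\mathcal C_{n_J}|\ge C_1m,\ \mathcal T\big)\le e^{-cJm}\qquad(J\ge J_0,\ m\ge1).\tag{18}$$

Indeed, such a cluster contains a connected set of $C_1m$ positions through 0. There are at most $C^m$ such sets. In each, fix $m$ positions $x_i$ more than $20k$ apart. By the twin property of Section 1, in every layer $n_j$ the cluster of $x_i$ has a twin pair within distance $2k$ of $x_i$. Select one by a fixed rule.

Given the past at layer $n_j$, the isolated copies of the $m$ selected pairs are independent. The probability that at least half of all $mJ$ selected pairs are tame and survive their intervals is therefore at most $2^{mJ}16^{-mJ/2}$. Each pair whose isolated copy does not survive causes a disturbance. Eq. (17) and a sum over the connected sets give eq. (18).

We apply eq. (18) twice. Put $\lambda=(\ln n)^2$. By Bernstein's inequality, outside a negligible event,
$$\Big|\sum_{l=i}^{i'-1}(\eta_l(x)-1)\Big|\le\lambda\sqrt{i'-i}\qquad(0\le i<i'\le n,\ |x|\le n^2).\tag{19}$$
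An arrival time $\tau_i(x)$ is a sum of $i$ waiting times along a path, obtained by passing repeatedly to the latest supporting tower. Each move of the path is shorter than $k$. Hence $\tau_i(x)\le2\lambda i$ for $|x|\le n$ and $i\le n$.

For the first application take $J=J_0$, $n_0=1$, $n_{j+1}=\lceil\lambda^3\rceil n_j^2$ and $m=\lceil\lambda\rceil$. The tameness condition holds for large $n$. So at a layer $N_1\le\lambda^C$ we have $|\mathcal C_{N_1}|\le C\lambda$, outside a negligible event.

The descendants of this cluster change at most $C\lambda$ times, and a path can move only at a change. Above layer $N_1$ each path thus has at most $C\lambda$ straight pieces. Eq. (19) gives
$$|\tau_i(x)-i|\le\Lambda\sqrt i\qquad(N_1\le i\le n,\ x\text{ a tower of }\mathcal C_i),\tag{20}$$
where $\Lambda$ is a fixed power of $\lambda$. This proves eq. (16).

For the second application take $n_0=N_1$, $n_{j+1}=\lceil\Lambda^3\rceil n_j$, $J=\lceil(\ln n)^{1/2}\rceil$ and $m=\lceil(\ln n)^{2/3}\rceil$. Tameness now follows from eq. (20), and $e^{-cJm}$ is negligible. So at the layer $N_2=n_J=n^{o(1)}$ the cluster has at most $m'=C_1m$ positions, again outside a negligible event.

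Let $s_0=N_2$, and let $s_1<s_2<\cdots$ be the later layers at which the cluster of 0 has just changed. There are fewer than $m'$ of them. If $\mathcal C_{s_l}$ is complex and satisfies the bound in eq. (20), we apply eq. (9) to two of its twin pairs and obtain
$$E\big[s_{l+1}^{\gamma/2}\mid\text{layers up to }s_l\big]\le C\Lambda^\gamma s_l^{\gamma/2}.$$
If $\mathcal C_n$ is complex, so are all its ancestors, and $s_l\le n<s_{l+1}$ for some $l<m'$. Iterate the last inequality, keeping at each $s_l$ the indicator of the two conditions just stated. Markov's inequality then gives, up to a negligible term,
$$P(\mathcal C_n\text{ is complex})\le m'(C\Lambda^\gamma)^{m'}(N_2/n)^{\gamma/2}=n^{-\gamma/2+o(1)}.$$
The last equality holds because $m'\ln\Lambda=o(\ln n)$. Letting $\gamma\uparrow3/2$ proves the second bound in eq. (15).

For the first bound, repeat this argument with one twin pair. Eq. (9) is replaced by $ET^{\alpha/2}\le C(1+d)^\alpha$ for $0<\alpha<1$, which follows from eq. (7).

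## 5. Convergence of the jamming coverage

We now combine the preceding results. Let $\mu_s$ be the mean number per lattice site of simple clusters in layer $s$, regarded as a measure on their shapes and time differences. Put $\mu_0=0$. Let $\Pi$ be the one-step transition kernel of the restricted dynamics, with trivial clusters discarded. Define the signed measures $\nu_s=\mu_s-\mu_{s-1}\Pi$. Then
$$\mu_n=\sum_{s\le n}\nu_s\Pi^{\,n-s},\qquad K_j=\Pi^jK_0.$$

For $s\ge2$ the measure $\nu_s$ has two sources. The first is simple clusters that split off from complex ones. Those created after layer $n$ occupy disjoint sets of positions, all of which were in complex clusters in layer $n$. By eq. (15) their density is at most $n^{-3/4+o(1)}$.

The second source is the acceptance of a forbidden position in a capped pair, which contributes the true outcome minus the restricted one. Each capped pair has at most one such event. Those after layer $n$ occur in descendants of clusters that were complex or capped pairs in layer $\lfloor n/2\rfloor$. By eqs. (14) and (15) their density is at most $n^{-3/4+o(1)}+n^{-1+o(1)}$.

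By eq. (16), the clusters contributing to $\nu_s$ have $\rho\le s^{1/2+o(1)}$, apart from a negligible density. This includes the restricted outcomes, since one step adds only a waiting time to the spread. The exceptional clusters contribute negligibly to moments of $\rho$, because the path representation bounds every moment of $\tau_s$ by a power of $s$. Summing over dyadic ranges of $s$, we obtain
$$\sum_{s\ge1}\int(\rho+\sqrt s)^\gamma\,d|\nu_s|<\infty.\tag{21}$$

The difference $\theta_n-\theta_\infty$ is the density of sites that are covered in layer $n$ and lost later. Trivial clusters contribute nothing. Complex clusters contribute at most $n^{-3/4+o(1)}$, and so do later acceptances of forbidden positions. The rest is $k^D\int K_0\,d\mu_n$. Since $K_j\le3$, it follows that
$$\theta_n-\theta_\infty=k^D\sum_{s\le n/2}\int K_{n-s}\,d\nu_s+O(n^{-\gamma/2}).$$
For $s\le n/2$, eqs. (10) and (12) give
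$$\begin{aligned}
K_{n-s}&=\frac{\Phi}{\sqrt{\pi n}}+O\big((\rho+\sqrt s)^\gamma n^{-\gamma/2}\big)&&(D=1),\\
K_{n-s}&=\frac{\sqrt3\,g\,(d+\beta)}{2\pi^{3/2}(k-1)}\,\frac{\ln n}{\sqrt n}+O\big((\rho+\sqrt s)^\gamma n^{-1/2}\big)&&(D=2).
\end{aligned}$$
The errors are summable by eq. (21). Both $\Phi$ and $g(d+\beta)$ are $O(\rho)$, so eq. (21) also lets us extend the sums of the main terms to all $s$, within the same errors. Taking $\gamma$ close to $3/2$ proves eqs. (2) and (3). The amplitudes are positive by eq. (4).

The relation $K_{j+1}=\Pi K_j$ and dominated convergence show that $\Phi$ in 1D, and $g(d+\beta)$ in 2D, are invariant under $\Pi$. The sums over $\nu_s$ therefore telescope, and
$$A_1=\frac k{\sqrt\pi}\lim_{s\to\infty}\int\Phi\,d\mu_s,\qquad A_2=\frac{\sqrt3\,k^2}{2\pi^{3/2}(k-1)}\lim_{s\to\infty}\int g\,(d+\beta)\,d\mu_s.\tag{22}$$
Thus the leading term in 2D comes entirely from pairs that have a cap.

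We have not evaluated the limits in eq. (22) in closed form. Our upper bounds rest on the planar twin property, and whether eq. (4) gives the true order for $D\ge3$ remains open.
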